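\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf Oscillation of harmonic functions for subordinate Brownian motion via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the oscillation estimate of Kim and Lee for nonnegative harmonic functions of a pure-jump subordinate Brownian motion. An explicit formula extends a harmonic function to a nonnegative solution of the classical backward heat equation, and the estimate follows by testing this solution against two functions. The proof uses no Harnack inequality, no iteration, and no estimate of a L\'evy density, Green function or Poisson kernel. It shows that the logarithm of a positive harmonic function is locally Lipschitz, assuming only a lower scaling condition on the Laplace exponent.
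\end{abstract}

\section{Introduction}

The generator of a L\'evy process with jumps is a nonlocal operator, so a harmonic function of such a process depends on its values in the whole space. Interior estimates for these functions are usually derived from detailed information on the jumps of the process and on the way it leaves a ball.

A subordinate Brownian motion is a L\'evy process of the form $X_t=W_{S_t}$, where $W$ is a Brownian motion in $\R^d$, $d\ge1$, and $S$ is an independent subordinator. Its generator is $-\phi(-\Delta)$, where $\phi$ is the Laplace exponent of $S$. For these processes one may try to pass the work on to $W$. Our aim is to do so for the main theorem of Kim and Lee \cite[Theorem 1.1]{KL}, which reads as follows. Harmonicity is defined in Section \ref{s:prelim}.

\begin{thm}\label{t:main}
Let $\phi$ be a complete Bernstein function of the form $\phi(\lambda)=\lambda^{\alpha/2}\ell(\lambda)$, with $0<\alpha<2$ and with $\ell$ positive and slowly varying at infinity. Let $X$ be a L\'evy process in $\R^d$ with characteristic exponent $\phi(|\theta|^2)$. Given $\eta>0$, there is $a=a(\eta,\alpha,d,\ell)\in(0,1)$ such that
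\[
\sup_{B(x_0,ar)}u\le(1+\eta)\inf_{B(x_0,ar)}u
\]
whenever $x_0\in\R^d$, $0<r\le1$, and $u:\R^d\to[0,\infty)$ is harmonic in $B(x_0,r)$ with respect to $X$.
\end{thm}

The proof in \cite{KL} first establishes uniform limits for ratios of the L\'evy densities of $S$ and $X$. It combines these with the Harnack inequality and with two-sided Poisson kernel estimates, in a two-case iteration adapted from Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. The theorem is then used to prove a relative Fatou theorem in $\kappa$-fat open sets. We do not revisit that application.

The closest later result is due to Kulczycki and Ryznar \cite[Theorem 1.1]{KR}. They prove $|\nabla u(x)|\le c\,u(x)/(\operatorname{dist}(x,D^c)\wedge1)$ for nonnegative functions harmonic in $D$, for a class of processes that includes those of Theorem \ref{t:main}. This implies the theorem. Their proof takes the Harnack inequality as an input and constructs two auxiliary processes, one in $\R^{d+2}$ and a ``difference process''. Grzywny \cite{G} proved the Harnack inequality and H\"older estimates under a lower scaling condition alone, by way of potential kernels, capacities and a Krylov--Safonov estimate. Further supremum and smoothness estimates are in Grzywny and Kwa\'snicki \cite{GK}.

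Our proof uses none of these results. After smoothing $u$, we write down a function $v(t,x)\ge0$ which, in the ball of harmonicity, satisfies
\[
\partial_tv+\Delta v=0,\qquad v(0,\cdot)=u,\qquad
\int_0^tv(s,x)\,ds\le\int_t^{Mt}v(s,x)\,ds\quad\text{for small }t,
\]
with a constant $M$. For the backward heat equation, the mass of $v$ at early times bounds $|\nabla u|$, while $u$ bounds the mass of $v$ at later times. The third property connects the two bounds.

The outcome, Theorem \ref{t:lip}, is a Lipschitz estimate for $\log u$. In the setting of Theorem \ref{t:main} this estimate is already contained in \cite{KR}, and our contribution is the proof. The argument also needs fewer hypotheses: $\phi$ need not be complete or regularly varying, and no regularity is required of the L\'evy measure.

Replacing a nonlocal equation by a local one in one more variable is the idea of Caffarelli and Silvestre \cite{CS}; see Stinga and Torrea \cite{ST} for a semigroup version and Kwa\'snicki and Mucha \cite{KM} for complete Bernstein functions. Those extensions solve degenerate elliptic equations whose coefficients depend on $\phi$. Ours solves the same equation for every $\phi$, and we have not seen it used before. It is suggested by the classical formula for the overshoot of a subordinator; see Remark \ref{r:over}.

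Section \ref{s:prelim} collects standard facts on subordination. Section \ref{s:osc} contains the extension, the estimate for the heat equation, and the proof of Theorem \ref{t:main}.

We write $B_r=B(0,r)$, $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. The space $C_b^\infty$ consists of the smooth functions on $\R^d$ that are bounded together with each of their derivatives. The operators $\nabla$, $\partial_i$ and $\Delta$ act on the space variable. A hat denotes the Laplace transform in time, $\widehat F(\lambda)=\int_0^\infty e^{-\lambda t}F(t)\,dt$. The constants $M$, $r_0$ and $C$ are fixed once chosen, while $c,c_1,c_2,\dots$ are local to each statement and its proof.

\section{Preliminaries}\label{s:prelim}

Let $S$ be a nonzero subordinator without drift. Thus $\E e^{-\lambda S_t}=e^{-t\phi(\lambda)}$, where
\[
\phi(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds),\qquad
\int_{(0,\infty)}(1\wedge s)\,\mu(ds)<\infty .
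\]
Our only assumption is the lower scaling condition at infinity:

\medskip\noindent
{\bf (A)} \emph{There is $N>1$ such that $\displaystyle\liminf_{\lambda\to\infty}\phi(N\lambda)/\phi(\lambda)>1$.}
\medskip

Let $W$ be a Brownian motion independent of $S$, with heat kernel $p_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$ and semigroup $P_tf=p_t*f$, and put $X_t=W_{S_t}$. Under $\P_x$ the process starts at $x$. By (A), $\phi$ is unbounded. Hence $S_t>0$ a.s.\ for $t>0$, and $X_t$ has a density.

The process in Theorem \ref{t:main} is of this form. Indeed, its Bernstein function has no constant term, since a characteristic exponent vanishes at the origin. It has no linear term, since $\phi(\lambda)/\lambda\to0$ at infinity. Finally, (A) holds because $\phi(2\lambda)/\phi(\lambda)\to2^{\alpha/2}$.

Let $U(t)=\int_0^\infty\P(S_s\le t)\,ds$, a nondecreasing function, and let $\bar\mu(t)=\mu((t,\infty))$. By Fubini's theorem,
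\begin{equation}\label{e:laplace}
\widehat U(\lambda)=\frac1{\lambda\phi(\lambda)},\qquad
\widehat{\bar\mu}(\lambda)=\frac{\phi(\lambda)}{\lambda},\qquad\lambda>0 .
\end{equation}
The next lemma comes from the well-known comparability of $U(t)$ and $1/\phi(1/t)$ \cite[Proposition III.1]{Be}, whose proof we include.

\begin{lemma}\label{l:U}
There are $M>2$ and $r_0\in(0,1]$, depending only on $\phi$, such that
\[
U((M-1)t)\ge2U(t)\qquad\text{for }0<t\le r_0^2 .
\]
\end{lemma}

\begin{proof}
The inequalities $\1_{\{S_s\le t\}}\le e^{1-S_s/t}$ and $\1_{\{S_s>t\}}\le2(1-e^{-S_s/t})$ give
\[
\big(1-2s\phi(1/t)\big)_+\le\P(S_s\le t)\le e^{1-s\phi(1/t)} .
\]
Integrating in $s$, we get $\frac14\le U(t)\phi(1/t)\le e$. By iterating (A) we find $K>1$ such that $\phi(K\lambda)\ge8e\,\phi(\lambda)$ for all large $\lambda$. Then $U(Kt)\ge2U(t)$ for all small $t$, and we take $M=K+1$.
\end{proof}

For $f\in C_b^\infty$, set
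\[
Lf(x)=\int_{(0,\infty)}\big(P_sf(x)-f(x)\big)\,\mu(ds).
\]
Since $|P_sf-f|\le(s\|\Delta f\|_\infty)\wedge(2\|f\|_\infty)$, the function $Lf$ is bounded and continuous. Phillips' theorem \cite[Theorem 32.1]{Sa}, applied to $(P_t)$ on the bounded uniformly continuous functions, says that the generator of $X$ is given by $L$ on $C_b^\infty$. We therefore have Dynkin's formula: for $f\in C_b^\infty$ and every bounded stopping time $T$,
\begin{equation}\label{e:dynkin}
\E_xf(X_T)-f(x)=\E_x\int_0^TLf(X_s)\,ds .
\end{equation}

For an open set $B$, let $\tau_B=\inf\{t\ge0:X_t\notin B\}$. It is a.s.\ finite if $B$ is bounded. We use the same notion of harmonicity as \cite{KL}.

\begin{defn}
A Borel function $u:\R^d\to[0,\infty)$ is \emph{harmonic} in an open set $D$ with respect to $X$ if $u(x)=\E_xu(X_{\tau_B})$ for all $x\in B$ and all bounded open sets $B$ with $\overline B\subset D$.
\end{defn}

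\section{Oscillation of harmonic functions}\label{s:osc}

We begin with the extension. The constants $M$ and $r_0$ are those of Lemma \ref{l:U}.

\begin{lemma}\label{l:ext}
Let $f\in C_b^\infty$ be nonnegative on $\R^d$, and suppose that $Lf=0$ in an open set $D$. Then there is a nonnegative $v\in C^\infty([0,\infty)\times D)$ such that $\partial_tv+\Delta v=0$, $v(0,\cdot)=f$ in $D$, and
\begin{equation}\label{e:late}
\int_0^tv(s,x)\,ds\le\int_t^{Mt}v(s,x)\,ds\qquad\text{for }x\in D,\ 0<t\le r_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in C_b^\infty$ and $x\in\R^d$, define
\begin{equation}\label{e:def}
H_g(t,x)=\int_{(t,\infty)}P_{s-t}\,g(x)\,\mu(ds),\qquad
w_g(t,x)=\int_0^tU(t-s)H_g(s,x)\,ds .
\end{equation}
We will take $w=w_f$ and $v=\partial_tw$.

We have $|H_g(t,x)|\le\|g\|_\infty\,\bar\mu(t)$. By \eqref{e:laplace}, the Laplace transforms of $H_g$ and $w_g$ converge absolutely for all $\lambda>0$. The same bound, applied to the derivatives of $g$, shows that $\partial_iw_g=w_{\partial_ig}$ and that $w_g$ is Lipschitz in $x$, locally uniformly in $t$. Moreover $w_g$ is continuous in $t$, being the convolution of a locally bounded function with a locally integrable one. Thus $w$ and all its space derivatives are continuous on $[0,\infty)\times\R^d$, and they vanish at $t=0$.

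Fix $\lambda>0$ and put $g=\lambda f+\Delta f$. Then $e^{-\lambda t}P_{s-t}\,g=-\partial_t\big(e^{-\lambda t}P_{s-t}f\big)$, so Fubini's theorem gives
\[
\widehat{H_g}(\lambda,\cdot)
=\int_{(0,\infty)}\int_0^se^{-\lambda t}P_{s-t}\,g\,dt\,\mu(ds)
=\int_{(0,\infty)}\big(P_sf-e^{-\lambda s}f\big)\,\mu(ds)
=Lf+\phi(\lambda)f .
\]
Multiply by $\widehat U(\lambda)=1/(\lambda\phi(\lambda))$. Since $w_g=\lambda w+\Delta w$ and $Lf=0$ in $D$, we obtain
\[
\lambda\widehat w(\lambda,x)+\widehat{\Delta w}(\lambda,x)=f(x)/\lambda,\qquad x\in D,\ \lambda>0 .
\]
After dividing by $\lambda$, uniqueness of Laplace transforms yields
\[
w(t,x)+\int_0^t\Delta w(s,x)\,ds=tf(x),\qquad x\in D,\ t\ge0 .
\]
Hence $\partial_tw=f-\Delta w$ on $[0,\infty)\times D$, and by induction $w$ is smooth there. The function $v=\partial_tw$ satisfies $\partial_tv=-\Delta v$ and $v(0,\cdot)=f$.

Finally, $H_f\ge0$ because $f\ge0$ on all of $\R^d$. As $U$ is nonnegative and nondecreasing, $w$ is nondecreasing in $t$, that is, $v\ge0$. For $0<t\le r_0^2$, Lemma \ref{l:U} gives
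\[
w(Mt,x)\ge U((M-1)t)\int_0^tH_f(s,x)\,ds\ge2U(t)\int_0^tH_f(s,x)\,ds\ge2w(t,x).
\]
Since $w(t,x)=\int_0^tv(s,x)\,ds$, this is \eqref{e:late}.
\end{proof}

The second lemma concerns only the heat equation. It combines two classical interior estimates, which we prove for completeness. For the first, compare \cite[Section 2.3.3]{E}.

\begin{lemma}\label{l:heat}
Let $v\in C^\infty([0,\infty)\times B_1)$ be a nonnegative solution of $\partial_tv+\Delta v=0$ such that $\int_0^1v(t,y)\,dt\le\int_1^Mv(t,y)\,dt$ for all $y\in B_1$. Then $|\nabla v(0,0)|\le c\,v(0,0)$, where $c=c(d,M)$.
\end{lemma}

\begin{proof}
If $\psi\in C^2((0,\infty)\times\R^d)$ vanishes for $|y|\ge3/4$, then integration by parts gives
\begin{equation}\label{e:test}
\frac d{dt}\int v\psi\,dy=\int v\,(\partial_t-\Delta)\psi\,dy,\qquad t>0 .
\end{equation}

First take $\psi=\chi\,\partial_ip_t$, where $\chi\in C_c^\infty((-1,1)\times B_{1/2})$ is a fixed function equal to $1$ near $(0,0)$. Then $\int v\psi\,dy=-\int p_t\,\partial_i(\chi v)\,dy$ vanishes at $t=1$ and tends to $-\partial_iv(0,0)$ as $t\downarrow0$. The function $(\partial_t-\Delta)\psi$ is zero near $(0,0)$, and it is bounded because the derivatives of $p_t(y)$ are bounded away from that point. Integrating \eqref{e:test} over $0<t<1$, we get
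\begin{equation}\label{e:upper}
|\nabla v(0,0)|\le c_1(d)\int_0^1\int_{B_{1/2}}v(t,y)\,dy\,dt .
\end{equation}

Next take $\psi=e^{-\kappa t}p_t\,h$, where $\kappa=(d+4)^2$, $h=q^3$ and $q(y)=(1-2|y|^2)_+$. Then $y\cdot\nabla h\le0$ and
\[
\Delta h+\kappa h=48q-12(d+4)q^2+(d+4)^2q^3=q\big[((d+4)q-6)^2+12\big]\ge0 .
\]
Therefore
\[
(\partial_t-\Delta)\psi=e^{-\kappa t}p_t\Big(\frac{y\cdot\nabla h}t-\Delta h-\kappa h\Big)\le0 .
\]
By \eqref{e:test}, $\int v\psi\,dy$ is nonincreasing in $t$, and its limit as $t\downarrow0$ is $v(0,0)$. Since $\psi$ is nonnegative and has a positive lower bound on $[1,M]\times B_{1/2}$, it follows that
\begin{equation}\label{e:lower}
\int_1^M\int_{B_{1/2}}v(t,y)\,dy\,dt\le c_2(d,M)\,v(0,0).
\end{equation}
By hypothesis, the integral in \eqref{e:upper} is at most the integral in \eqref{e:lower}.
\end{proof}

We can now prove a stronger form of Theorem \ref{t:main}. It remains only to rescale and to approximate.

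\begin{thm}\label{t:lip}
Assume {\rm(A)}. There is $C=C(d,\phi)>0$ with the following property. If $x_0\in\R^d$, $0<r\le1$, and $u:\R^d\to[0,\infty)$ is harmonic in $B(x_0,r)$ with respect to $X$, then
\begin{equation}\label{e:lip}
u(x)\le e^{C|x-y|/r}\,u(y)\qquad\text{for all }x,y\in B(x_0,r/2).
\end{equation}
\end{thm}

\begin{proof}
By translation, we may take $x_0=0$.

\emph{Step 1: smooth functions.} Let $f\in C_b^\infty$ be nonnegative with $Lf=0$ in $B_{3r/4}$, and let $v$ be given by Lemma \ref{l:ext}. Put $\rho=r_0r/4$. For $x\in B_{r/2}$, the function $(t,y)\mapsto v(\rho^2t,x+\rho y)$ satisfies the hypotheses of Lemma \ref{l:heat}, by \eqref{e:late} with $t=\rho^2$. With $c$ from that lemma and $C=4c/r_0$, we get
\[
|\nabla f(x)|\le\frac Cr\,f(x),\qquad x\in B_{r/2}.
\]
Integrating $\nabla\log(f+\delta)$ along a segment and letting $\delta\downarrow0$ shows that $f$ satisfies \eqref{e:lip}.

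\emph{Step 2: approximation.} Let $B=B_{7r/8}$ and $u_n(z)=\E_z[(u\wedge n)(X_{\tau_B})]$ for $z\in\R^d$. Then $0\le u_n\le n$, and $u_n\uparrow u$ in $B$ by harmonicity and monotone convergence. So it suffices to prove \eqref{e:lip} for each $u_n$.

Let $\sigma=\inf\{t\ge0:|X_t-X_0|\ge r/16\}$, which is a.s.\ positive. For $z\in B_{13r/16}$ we have $\sigma\le\tau_B$ under $\P_z$, so the strong Markov property gives
\begin{equation}\label{e:mvp}
u_n(z)=\E_zu_n(X_{t\wedge\sigma}),\qquad z\in B_{13r/16},\ t>0 .
\end{equation}
In particular, $|u_n(z)-\E_zu_n(X_t)|\le n\,\P_0(\sigma\le t)$, which tends to $0$ as $t\downarrow0$. The function $z\mapsto\E_zu_n(X_t)$ is continuous, since $u_n$ is bounded and $X_t$ has a density. Hence $u_n$ is continuous in $B_{13r/16}$.

For $0<\eps<r/16$, let $k_\eps$ be a smooth probability density supported in $B_\eps$, and set $f_\eps=u_n*k_\eps$. This is a nonnegative function in $C_b^\infty$. Fix $x\in B_{3r/4}$. By \eqref{e:mvp} and translation invariance, $f_\eps(x)=\E_xf_\eps(X_{t\wedge\sigma})$, so \eqref{e:dynkin} gives
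\[
\E_x\int_0^{t\wedge\sigma}Lf_\eps(X_s)\,ds=0 .
\]
Dividing by $t$ and letting $t\downarrow0$, we find $Lf_\eps(x)=0$ by bounded convergence. Thus $f_\eps$ satisfies \eqref{e:lip} by Step 1. Since $u_n$ is continuous in $B_{r/2}$, we have $f_\eps\to u_n$ at every point of that ball as $\eps\downarrow0$, and $u_n$ satisfies \eqref{e:lip} too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We saw in Section \ref{s:prelim} that $X$ is a subordinate Brownian motion satisfying (A). Apply Theorem \ref{t:lip} and take
\[
a=\frac12\wedge\frac{\log(1+\eta)}{2C}.
\]
For $x,y\in B(x_0,ar)$, \eqref{e:lip} gives $u(x)\le e^{2Ca}u(y)\le(1+\eta)u(y)$. Since $\phi$ is determined by $\alpha$ and $\ell$, the constant $a$ depends only on $\eta$, $\alpha$, $d$ and $\ell$.
\end{proof}

Theorem \ref{t:lip} also yields the Harnack inequality, known under (A) from \cite{G}, and quantitative forms of the continuity and quotient estimates of \cite[Section 3]{KL}.

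\begin{cor}
Assume {\rm(A)}. Let $0<r\le1$, and let $u,h:\R^d\to[0,\infty)$ be harmonic in $B(x_0,r)$ with respect to $X$, with $h(x_0)>0$. Then, for $x,y\in B(x_0,r/2)$,
\[
u(x)\le e^Cu(y),\qquad
|u(x)-u(y)|\le Ce^C\,\frac{|x-y|}r\,\big(u(x)\wedge u(y)\big),\qquad
\frac{u(x)}{h(x)}\le e^{2C|x-y|/r}\,\frac{u(y)}{h(y)} .
\]
\end{cor}

\begin{proof}
The first two bounds follow from \eqref{e:lip}, since $|x-y|<r$ and $e^{Cs}-1\le Ce^Cs$ for $0\le s\le1$. For the third, apply \eqref{e:lip} to $u$ and to $h$, noting that it forces $h>0$ in $B(x_0,r/2)$.
\end{proof}

\begin{remark}\label{r:over}
Formula \eqref{e:def} has a probabilistic meaning, which the proof does not use. Let $O_t$ be the amount by which $S$ overshoots the level $t$. The first passage formula for subordinators \cite[Section III.1]{Be} shows that
\[
w_f(t,x)=\int_0^t\E_xf(W_{O_s})\,ds .
\]
So $v(t,x)$ is the expected value of $f$ at the next position of the Brownian path that $X$ sees, given that the path is at $x$ at time $t$. The related device of stopping $X$ when $S$ passes an exit time of $W$ underlies subordinate killed Brownian motion \cite{SV} and the first passage times of the second kind in \cite{HK}.
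\end{remark}

\end{document}
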